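\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dv}{div}

\title[The kernel of quantum representations at bounded volume]{On the kernel of $\mathrm{SO}(3)$-quantum representations at bounded volume}
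\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masbaum asked whether the kernel of the $\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev representation $\rho_p$ of a mapping class group is the subgroup $T_p$ generated by $p$-th powers of Dehn twists. We prove that this is asymptotically true for every closed surface of genus $g\geq 3$: given $V$, for all large primes $p$, any pseudo-Anosov element of $\Ker\rho_p$ whose mapping torus has volume at most $V$ lies in $T_p$. More generally, the same holds for products of a bounded number of powers of twists taken from a fixed finite set, with no restriction on the exponents. The results remain true when $\rho_p$ is reduced modulo a suitable power of $1-\zeta_p$, whose exponent does not depend on $p$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 3$, with mapping class group $\Mod(\Sigma)$. By a \emph{curve} we mean an isotopy class of essential simple closed curves, and $t_\gamma$ is the Dehn twist along the curve $\gamma$. For each prime $p\geq 5$, the $\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev theory \cite{BHMV} provides a projective representation of $\Mod(\Sigma)$. Gilmer and Masbaum \cite{GM07} realize it on an explicit free module $\cS_p(\Sigma)$ over the ring of cyclotomic integers $\Z[\zeta_p]$:
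$$\rho_p:\Mod(\Sigma)\longrightarrow \mathrm{PGL}(\cS_p(\Sigma)).$$
We set $h=1-\zeta_p$ and write $\rho_{p,k}$ for the reduction of $\rho_p$ modulo $h^k$.

The kernel of $\rho_p$ contains the normal subgroup $T_p$ generated by all the elements $t_\gamma^p$. Masbaum \cite{M08} asked whether it contains anything else.

\begin{question}\label{q:main}
Is $\Ker\rho_p$ equal to $T_p$?
\end{question}

By the asymptotic faithfulness theorem of Andersen \cite{A06} and of Freedman, Walker and Wang \cite{FWW}, a given non-trivial mapping class lies in $\Ker\rho_p$ for only finitely many $p$. At level $5$, Deroin and March\'e \cite{DM22} identified the representations of five small punctured surfaces with holonomies of complex hyperbolic orbifolds. For closed surfaces, Detcherry and Santharoubane \cite{DS} computed the first two kernels of the $h$-adic expansion. Writing $J_1(\Sigma)$ and $J_2(\Sigma)$ for the Torelli and Johnson subgroups, they showed that
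$$\Ker\rho_{p,1}=[J_1(\Sigma),J_1(\Sigma)]T_p\quad\text{and}\quad \Ker\rho_{p,2}=[J_2(\Sigma),J_2(\Sigma)]T_p,$$
the latter for $g\geq 6$ and $p$ large. The images of $\rho_p$ modulo ideals prime to $p$ have since been determined by Detcherry, Godfard and Santharoubane \cite{DGS}.

Our goal is to answer Question \ref{q:main} for all mapping classes of bounded complexity, for a notion of complexity which does not count the amount of twisting. Fix a finite set $\mathcal{C}$ of curves, containing a curve of each topological type, whose Dehn twists generate $\Mod(\Sigma)$. The \emph{twist length} $|f|$ of $f\in\Mod(\Sigma)$ is the least $n$ such that
$$f=t_{\gamma_1}^{a_1}\cdots t_{\gamma_n}^{a_n}\qquad\text{with }\gamma_i\in\mathcal{C}\text{ and }a_i\in\Z.$$

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed surface of genus $g\geq 3$ and let $n\geq 1$. There are integers $k$ and $p_0$ such that, for every prime $p\geq p_0$ and every $f\in\Mod(\Sigma)$ with $|f|\leq n$,
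$$f\in\Ker\rho_{p,k}\iff f\in\Ker\rho_p\iff f\in T_p.$$
\end{theorem}

The exponents $a_i$ are arbitrary and may depend on $p$. If they are kept bounded, the equivalence of the last two conditions is asymptotic faithfulness. In contrast, the set $\{|f|\leq n\}$ is infinite and contains non-trivial elements of $T_p$ for every $p$. Once $n$ is large enough these include pseudo-Anosov elements, such as $t_\alpha^pt_\beta^{-p}$ for a fixed filling pair of curves $\alpha,\beta$.

Twist length is controlled by distance in the pants graph, and hence by hyperbolic volume, thanks to the work of Brock \cite{Br1,Br2}. This gives a form of the theorem which does not refer to generators.

\begin{corollary}\label{cor:volume}
Let $V>0$. For all large enough primes $p$, an element $f\in\Ker\rho_p$ belongs to $T_p$ as soon as one of the following holds:
\begin{itemize}
\item[(i)] $f$ moves some vertex of the pants graph a distance at most $V$;
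\item[(ii)] the Weil-Petersson translation distance of $f$ is at most $V$;
\item[(iii)] $f$ is pseudo-Anosov and its mapping torus has volume at most $V$.
\end{itemize}
\end{corollary}

Detcherry \cite{D26} proved the Andersen-Masbaum-Ueno conjecture at prime levels for the group $[J_2(\Sigma),J_2(\Sigma)]$: each non-trivial element has infinite order under $\rho_p$ for large $p$. With Theorem \ref{thm:main} in place of asymptotic faithfulness, his argument becomes uniform.

\begin{corollary}\label{cor:AMU}
Let $n\geq 1$. For all large enough primes $p$ and all $f\in[J_2(\Sigma),J_2(\Sigma)]$ with $|f|\leq n$, either $f\in T_p$ or $\rho_p(f)$ has infinite order.
\end{corollary}

To prove Theorem \ref{thm:main}, we let $p$ tend to infinity while regarding the exponents as elements of $\F_p$. In the limit they become elements of a field of characteristic zero: for instance $(p+1)/2$ becomes $1/2$, and a square root of $-1$ modulo $p$ becomes $\sqrt{-1}$. We show that the $h$-adic expansion of $\rho_p$ controls the action of $\Mod(\Sigma)$ on the $\SL_2(\C)$-characters close to the trivial one. There, a power $t_\gamma^a$ makes sense for any $a\in\C$, as one of Goldman's twist flows \cite{Go86}. We are thus led to find all relations between such complex powers.

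Call a sequence of curves $(\gamma_1,\ldots,\gamma_n)$ \emph{reduced} if there is no pair $i<j$ such that $\gamma_i=\gamma_j$ and $\gamma_i$ has zero geometric intersection with all of $\gamma_{i+1},\ldots,\gamma_{j-1}$. Call a formal word $t_{\gamma_1}^{a_1}\cdots t_{\gamma_n}^{a_n}$ with complex exponents \emph{reduced} if its sequence of curves is reduced and no $a_i$ is an integer. The next theorem says that the only relations are the obvious ones; its terms are made precise in Definition \ref{def:branch}.

\begin{theorem}\label{thm:words}
Let $w$ be a reduced word and let $\phi\in\Mod(\Sigma)$. If some branch of $w\phi$ acts trivially on $\SL_2(\C)$-characters, then $w$ is empty and $\phi=1$.
\end{theorem}

The proof attaches to $w$ a group, obtained from $\pi_1(\Sigma)$ by adjoining roots and enlarging centralizers. Its main step is that the generic representations of this group form an irreducible variety. An identity which holds near the trivial representation can then be transported to the holonomy of a hyperbolic $3$-manifold, where it visibly fails.

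Several of the ideas we use come from earlier work. Curve operators are the basis of the proofs of asymptotic faithfulness in \cite{FWW,MN}. A limit of the $h$-adic expansions as $p\to\infty$ was announced by Masbaum (see \cite{GM07,M08}), and logarithms of Dehn twists were studied by Kawazumi and Kuno \cite{KK} and, in skein algebras, by Tsuji \cite{Ts}. Groups built by adjoining roots are central in Jaikin-Zapirain's work on free $\Q$-groups \cite{JZ}, and our $3$-manifolds generalize books of $I$-bundles of the kind used in \cite{AC}. Irrational exponents are handled by the method of Ax \cite{Ax}.

We do not settle Question \ref{q:main} for any fixed $p$, and our proof gives no explicit value for $k$ or $p_0$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic properties of the lattices $\cS_p(\Sigma)$}
\label{sec:lattice}
Let $p\geq 5$ be a prime and $A=-\zeta_p^{(p+1)/2}$, so that $A\equiv-1$ modulo $h$. Let $H$ be a handlebody with boundary $\Sigma$, and let $K_p(H)$ be its Kauffman bracket skein module over $\Z[\zeta_p]$. For a curve $\gamma$ and $x\in K_p(H)$, we write $\gamma\cdot x$ for the result of adding $\gamma$ to $x$ in a collar of the boundary. When $p\equiv 1 \pmod 4$, the lattice we call $\cS_p(\Sigma)$ is the $\Z[\zeta_p]$-form of \cite[Section 13]{GM07}.

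\begin{theorem}\label{thm:GM}\cite{BHMV,GM07}
There are a linear map $\Phi:K_p(H)\to\cS_p(\Sigma)$ and, for each curve $\gamma$, an endomorphism $Z(\gamma)$ of $\cS_p(\Sigma)$, with the following properties.
\begin{itemize}
\item[(i)] We have $Z(\gamma)\Phi(x)=\Phi(\gamma\cdot x)$ and $\rho_p(f)Z(\gamma)\rho_p(f)^{-1}=Z(f(\gamma))$.
\item[(ii)] The operator $Z(\gamma)+2$ maps $\cS_p(\Sigma)$ into $h\cS_p(\Sigma)$.
\item[(iii)] Choose a trivalent spine of $H$ with $g$ loop edges. Color its other edges by $2\alpha_1,\ldots,2\alpha_{2g-3}$, the first $g$ being those adjacent to the loops, and color the loops by $\alpha_i+\beta_i$. Require that $\alpha_i,\beta_i$ are non-negative integers, that $\alpha_i+\beta_i\leq (p-3)/2$, and that the colors at each vertex satisfy the triangle inequalities and have sum at most $2p-4$. Then $\cS_p(\Sigma)$ has a basis $v(\alpha,\beta)$ indexed by these colorings, such that
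$$h^{e(\alpha,\beta)}v(\alpha,\beta)\in\Phi(K_p(H)),\quad\text{where}\quad e(\alpha,\beta)=\Big\lfloor\frac12\sum_{i=1}^g\alpha_i\Big\rfloor+\sum_{i=1}^g\beta_i.$$
\end{itemize}
\end{theorem}

Property (ii) follows from \cite[Proposition 2.2]{GM07}, by which $\cS_p(\Sigma)$ is spanned by colored graphs together with extra link components cabled by $(2+z)/h$, where $z$ is the component itself. Property (iii) is \cite[Theorem 4.1]{GM07}. We only need the following consequence of it.

\begin{lemma}\label{lem:count}
If $m\geq 1$ and $p\geq 6m+2$, then at least $m^{3g-3}$ basis vectors satisfy $e(\alpha,\beta)<2gm$.
\end{lemma}
\begin{proof}
Any choice with $m<\alpha_i\leq 2m$ and $0\leq\beta_i<m$ will do.
\end{proof}

\subsection{Dehn twists with complex exponents}
\label{sec:twists}
Let $\pi=\pi_1(\Sigma)$ and $\cR=\Hom(\pi,\SL_2(\C))$. The variety $\cR$ is irreducible of dimension $6g-3$ \cite{RBC}, and the Zariski open subset $\cR^*$ of irreducible representations is smooth \cite{Go84}. Given a curve, there are generators $x_1,y_1,\ldots,x_g,y_g$ of $\pi$, with $\prod[x_i,y_i]=1$, in which the curve is represented by
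\begin{equation}\label{eq:standard}
y_1\qquad\text{or}\qquad [x_1,y_1]\cdots[x_r,y_r]\quad\text{with }1\leq r<g.
\end{equation}

For each curve $\gamma$ we fix the splitting of $\pi$ along $\gamma$,
$$\pi=X*_{\langle c\rangle}Y\qquad\text{or}\qquad\pi=\langle X,u\mid u^{-1}cu=c'\rangle,$$
according to whether $\gamma$ separates or not, where $c\in X$ represents $\gamma$. Let $\sigma$ be a homomorphism from $\pi$ to any group, and let $s$ be an element commuting with $\sigma(c)$. We define a new homomorphism $\tw_\gamma(\sigma,s)$ as follows. It agrees with $\sigma$ on $X$. In the first case it sends $y\in Y$ to $s\sigma(y)s^{-1}$, and in the second case it sends $u$ to $s\sigma(u)$. We orient $c$ so that, for $m\in\Z$,
\begin{equation}\label{eq:integer}
\tw_\gamma(\sigma,\sigma(c)^m)=\sigma\circ\tau_\gamma^m,
\end{equation}
where $\tau_\gamma$ is an automorphism of $\pi$ representing $t_\gamma$.

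\begin{definition}\label{def:branch}
Let $w=t_{\gamma_1}^{a_1}\cdots t_{\gamma_n}^{a_n}$ be a word with complex exponents, and let $c_j\in\pi$ be the chosen representative of $\gamma_j$. A \emph{branch} of $w$ consists of a non-empty open set $\Omega\subset\cR^*$ and holomorphic maps $\sigma_j:\Omega\to\cR$ and $L_j:\Omega\to\mathfrak{sl}_2(\C)$, such that $\sigma_0$ is the inclusion and
$$\exp L_j=\sigma_{j-1}(c_j),\qquad\sigma_j=\tw_{\gamma_j}\big(\sigma_{j-1},\exp(a_jL_j)\big)\qquad(1\leq j\leq n).$$
For $\phi\in\Mod(\Sigma)$, the corresponding branch of $w\phi$ \emph{acts trivially on characters} if, on $\Omega$,
\begin{equation}\label{eq:trivial}
\tr\sigma_n(\phi(\delta))=\tr\sigma_0(\delta)\qquad\text{for every curve }\delta.
\end{equation}
\end{definition}

When the exponents are integers, $w\phi$ is a mapping class $f$, and by (\ref{eq:integer}) the left-hand side of (\ref{eq:trivial}) is $\tr\sigma_0(f(\delta))$.

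\subsection{Structure of the group attached to a word}
\label{sec:groups}
We start with one letter $t_\gamma^a$, where $a\in\C\setminus\Z$. Let $C$ be the group $\Z+\Z a$, written multiplicatively with elements $c^x$. It is infinite cyclic if $a$ is rational, and free abelian on $c$ and $c^a$ otherwise. Set
$$B=\pi*_{\langle c\rangle}C.$$
Let $\iota^-:\pi\to B$ be the inclusion, and let $\iota^+=\tw_\gamma(\iota^-,c^a)$. The endomorphism of $B$ which is $\iota^+$ on $\pi$ and the identity on $C$ is an automorphism, whose inverse is obtained by changing $a$ into $-a$. Hence $\iota^+$ is injective, and we also have $B=\iota^+(\pi)*_{\langle c\rangle}C$.

\begin{lemma}\label{lem:block}
Let $d\in\pi$ represent a non-zero power of a curve $\delta$.
\begin{itemize}
\item[(i)] If $i(\delta,\gamma)>0$, then $\iota^+(d)$ is conjugate to a cyclically reduced word of length at least $2$ in $\iota^-(\pi)*_{\langle c\rangle}C$. In particular it is not conjugate into $\iota^-(\pi)$.
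\item[(ii)] If $i(\delta,\gamma)=0$, then $\iota^+(d)$ and $\iota^-(d)$ are conjugate in $B$.
\item[(iii)] Let $\iota$ be $\iota^+$ or $\iota^-$. If $\delta\neq\gamma$ and $z\in B$ conjugates $\iota(d)$ into $\iota(\pi)$, then $z\in\iota(\pi)$.
\item[(iv)] The element $c^a$ is conjugate into neither $\iota^+(\pi)$ nor $\iota^-(\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Up to conjugation, $d$ is a cyclically reduced word for the splitting along $\gamma$, and does not lie in a vertex group. In the separating case it is a product of blocks $xy$ with $x\in X\setminus\langle c\rangle$ and $y\in Y\setminus\langle c\rangle$. Each block is sent to $xc^ayc^{-a}$, which gives the claim. In the non-separating case it is a product of blocks $u^{\pm1}x$ with $x\in X$. In the cyclic word $\iota^+(d)$, consecutive letters $c^{\pm a}$ are separated by an element of the form $ux$, $xu^{-1}$, $uxu^{-1}$ or $x$, the last one coming from a subword $u^{-1}xu$. The first two have non-zero exponent sum in $u$, so are not in $\langle c\rangle$. The last two are not in $\langle c\rangle$ because $d$ is cyclically reduced.

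(ii) In this case $d$ is conjugate into $X$ or $Y$.

For (iii) and (iv), consider the Bass-Serre tree of $\iota(\pi)*_{\langle c\rangle}C$. If $\delta\neq\gamma$, then $d$ is not conjugate in $\pi$ to a power of $c$. So $\iota(d)$ fixes the vertex $\iota(\pi)$ and no adjacent edge, hence no other vertex. Likewise $c^a$ fixes only the vertex $C$.
\end{proof}

Until the end of Section \ref{sec:prelim}, we fix a reduced word $w=t_{\gamma_1}^{a_1}\cdots t_{\gamma_n}^{a_n}$. Its letters give groups $C_j\subset B_j$ and embeddings $\iota_j^\pm$. Identifying $\iota_j^+$ with $\iota_{j+1}^-$, we form
$$G=B_1*_\pi B_2*_\pi\cdots*_\pi B_n,$$
with $G=\pi$ if $n=0$. This group contains $n+1$ marked copies $\pi_0,\ldots,\pi_n$ of $\pi$, which we call the \emph{levels}, with $\pi_{j-1}=\iota_j^-(\pi)$ and $\pi_j=\iota_j^+(\pi)$. The element $c_j$ is common to $\pi_{j-1}$ and $\pi_j$.

For $0\leq i\leq j\leq n$, let $G_{i,j}$ be the subgroup generated by $\pi_i$ and $B_{i+1},\ldots,B_j$. It is the group attached to the letters $i+1,\ldots,j$ of $w$, which again form a reduced word. For $i<j$ we have
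\begin{equation}\label{eq:amalgam}
G_{i,j}=G_{i,j-1}*_{\langle c_j\rangle}C_j=G_{i+1,j}*_{\langle c_{i+1}\rangle}C_{i+1}.
\end{equation}
The reversed word $t_{\gamma_n}^{-a_n}\cdots t_{\gamma_1}^{-a_1}$ is reduced too, and gives the same group with the levels in the opposite order. We refer to this as \emph{symmetry}.

\begin{lemma}\label{lem:malnormal}
Let $\delta$ be a curve such that $(\gamma_1,\ldots,\gamma_n,\delta)$ is reduced, and let $d\in\pi_n$ represent $\delta$. Then $\langle d\rangle$ is malnormal in $G$, and none of $c_1,\ldots,c_n$ is conjugate in $G$ to a power of $d$.
\end{lemma}
\begin{proof}
The subgroup $\langle d\rangle$ is maximal cyclic in the surface group $\pi_n$, hence malnormal in it. So we may assume $n\geq 1$. Consider the Bass-Serre tree of
$$G=B_1*_{\pi_1}\cdots*_{\pi_{n-1}}B_n*_{\pi_n}\pi_n.$$
Its vertices have types $1,\ldots,n+1$, and $\pi_n$ is the stabilizer of a vertex $o$ of type $n+1$. For malnormality, it is enough to show that a non-trivial power $d^m$ fixes no other vertex of type $n+1$.

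Otherwise, $d^m$ fixes a path without backtracking which starts at $o$ and whose vertices have types $n+1,n,\ldots,l,l+1$, for some $1\leq l\leq n$. For $l\leq j\leq n$, let $z_j\pi_j$ be the edge through which it first reaches a vertex of type $j$, and set $d_j=z_j^{-1}d^mz_j\in\pi_j$. We claim that $d_j$ represents $\delta^m$, and that $\delta$ is disjoint from $\gamma_{j+1},\ldots,\gamma_n$. Note that the second assertion forces $\delta\neq\gamma_j$, since the sequence is reduced.

The claim is clear for $j=n$. Assume it for some $j>l$. The elements $d_j\in\iota_j^+(\pi)$ and $d_{j-1}\in\iota_j^-(\pi)$ are conjugate in $B_j$. By Lemma \ref{lem:block}(i) we get $i(\delta,\gamma_j)=0$, and then (ii) and (iii) show that $d_{j-1}$ represents $\delta^m$. This proves the claim. Now the path leaves its vertex of type $l$ through an edge $z_lz\pi_l$ with $z\in B_l\setminus\pi_l$. Hence $z^{-1}d_lz\in\pi_l$, which contradicts Lemma \ref{lem:block}(iii).

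Finally, suppose that $c_l$ lies in a conjugate of $\langle d\rangle$. By malnormality so does $c_l^{a_l}$, which commutes with it. Then $c_l^{a_l}$ fixes a vertex of type $n+1$ as well as the vertex $B_l$, hence an edge adjacent to the latter. This contradicts Lemma \ref{lem:block}(iv).
\end{proof}

\subsection{Hyperbolic structures with a single cusp}
\label{sec:cusp}
We will use the following special case of Thurston's hyperbolization theorem for pared manifolds; see \cite{Mo} and \cite[Chapters 5 and 7]{CM}.

\begin{theorem}\label{thm:Thurston}
Let $M$ be a compact oriented irreducible $3$-manifold with non-abelian fundamental group, and let $P\subset\partial M$ be an incompressible annulus. Assume that all abelian subgroups of $\pi_1(M)$ are cyclic, and that every $\pi_1$-injective map $(S^1\times I,S^1\times\partial I)\to(M,P)$ is homotopic, as a map of pairs, into $P$. Then there is a discrete faithful representation $\pi_1(M)\to\mathrm{PSL}_2(\C)$ whose parabolic elements are exactly the conjugates of the non-trivial elements of $\pi_1(P)$.
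\end{theorem}

The sign of the trace in the next proposition is essential. Its link with spin structures is well known; compare \cite{Ca,MP}.

\begin{proposition}\label{prop:cusp}
Let $\delta$ and $d$ be as in Lemma \ref{lem:malnormal}. There is a holomorphic family of representations $\eta_z:G\to\SL_2(\C)$, defined for $z\in\C$ near $0$, such that:
\begin{itemize}
\item[(i)] $\eta_0$ is faithful, hence irreducible, on each level;
\item[(ii)] $\tr\eta_0(c_j)\neq\pm2$ for $1\leq j\leq n$;
\item[(iii)] $\tr\eta_z(d)=-2+z$;
\item[(iv)] if $n\geq1$ and $i(\delta,\gamma_n)>0$, no element of $\eta_0(\pi_0)$ has trace $-2$.
\end{itemize}
\end{proposition}
\begin{proof}
If $a_j$ is irrational, there is a homomorphism $\Z+\Z a_j\to\frac12\Z$ sending $1$ to $1$ and $a_j$ to $\frac12$. It induces a homomorphism, compatible with the levels, from $G$ to the group of the word in which $a_j$ is replaced by $\frac12$. We may therefore assume that all the exponents are rational.

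\underline{Step 1: a $3$-manifold.} Consider one letter $t_\gamma^a$. The exterior of $\gamma\times\{\frac12\}$ in $\Sigma\times[0,1]$ is the union of a copy of $\Sigma\times[0,1]$ and of a thickened torus, glued along an annulus with core $\gamma$. Its fundamental group is $\pi*_{\langle c\rangle}\langle c,s\rangle$, where $\pi$ is carried by $\Sigma\times\{0\}$ and $s$ is the meridian. When a loop of $\Sigma\times\{1\}$ is pushed down, it picks up a meridian each time it crosses $\gamma$. So, for one orientation of $s$, the inclusion of $\Sigma\times\{1\}$ induces $\tw_\gamma(\iota^-,s)$. Fill the torus along the slope which generates the kernel of the surjection $\langle c,s\rangle\to C$ sending $c$ to $c$ and $s$ to $c^a$. The result has fundamental group $B$, and its two boundary components induce $\iota^\pm$. It is irreducible, being a product and a solid torus glued along an incompressible annulus.

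Stacking these manifolds along their incompressible boundaries, we get an irreducible manifold $M$ with $\pi_1(M)=G$. For $n=0$ we take $M=\Sigma\times[0,1]$. Let $P$ be an annular neighborhood of $\delta$ in the top boundary component.

\underline{Step 2: hyperbolization.} We show by induction that the abelian subgroups of $G_{0,j}$ are cyclic. This holds for $G_{0,0}=\pi$. By Lemma \ref{lem:malnormal}, $\langle c_j\rangle$ is malnormal in $G_{0,j-1}$. So in the Bass-Serre tree of $G_{0,j-1}*_{\langle c_j\rangle}C_j$, the fixed set of a non-trivial element has diameter at most $2$. An abelian subgroup therefore either acts freely, or preserves a non-empty bounded subtree and fixes a vertex. In both cases it is cyclic.

Given a $\pi_1$-injective annulus with boundary in $P$, a spanning arc defines an element of $G$ conjugating a non-trivial power of $d$ to another one. By malnormality the arc can be homotoped into $P$. So can the rest of the annulus, since $P$ is incompressible and $\pi_2(M)=0$. Thus Theorem \ref{thm:Thurston} identifies $G$ with a torsion-free discrete subgroup $\Gamma\subset\mathrm{PSL}_2(\C)$. We may assume that $d$ is the class of $U(1)$, where $U(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.

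\underline{Step 3: the sign.} The oriented frame bundle of $W=\Gamma\backslash\mathbb{H}^3$ is $\Gamma\backslash\mathrm{PSL}_2(\C)$. A spin structure on $W$ is a double cover of it which is non-trivial on the fibers, so is of the form $\widetilde\Gamma\backslash\SL_2(\C)$ for a subgroup $\widetilde\Gamma$ mapping isomorphically onto $\Gamma$.

Remove from $W$ a small open horoball neighborhood of the cusp; this does not change the homotopy type. The path $U(x)$, $0\leq x\leq1$, gives a loop of frames along a closed horocycle of the new boundary annulus, whose vectors are tangent to the horocycle, normal to it within the annulus, and normal to the annulus. Attach a $2$-handle along this horocycle. The result is an orientable $3$-manifold, so it has a spin structure, which determines one on $W$. In the product trivialization of the handle our loop of frames makes one full turn, so it does not lift to a loop in the double cover. This means that $U(1)\notin\widetilde\Gamma$. We obtain a faithful representation $\eta_0:G\to\SL_2(\C)$ with $\eta_0(d)=-U(1)$.

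Only the conjugates of powers of $d$ have trace $\pm2$ under $\eta_0$. Hence (ii) follows from Lemma \ref{lem:malnormal}. Under the hypothesis of (iv), Lemma \ref{lem:block}(i) shows that each non-trivial power of $d$ is conjugate to a cyclically reduced word of length at least $2$ in $G_{0,n-1}*_{\langle c_n\rangle}C_n$. It is then not conjugate into $\pi_0$, which proves (iv).

\underline{Step 4: the deformation.} Choose generators of $\pi_n$ in which $\delta$ has the form (\ref{eq:standard}). The commutator map $\SL_2(\C)^2\to\SL_2(\C)$ is a submersion at irreducible pairs, hence at the images of $(x_1,y_1)$ and $(x_g,y_g)$, which generate free groups of rank $2$. We can therefore realize any small deformation of $\eta_0(d)$ by moving the first pair, and restore the surface relation by moving the second. The trace is a submersion at $-U(1)$, so we get a family $\eta_z$ on $\pi_n$ satisfying (iii). We extend it successively to $G_{n-1,n},\ldots,G_{0,n}$ using (\ref{eq:amalgam}). This is possible because, by (ii), a root of $\eta_0(c_j)$ deforms holomorphically to a root of any nearby matrix.
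\end{proof}

\subsection{Irreducibility of some representation varieties}
\label{sec:irreducibility}
For $0\leq i\leq j\leq n$, let $\cR_{i,j}$ be the Zariski open subset of $\Hom(G_{i,j},\SL_2(\C))$ consisting of the representations which are irreducible on $\pi_i,\ldots,\pi_j$ and give traces different from $\pm2$ to $c_{i+1},\ldots,c_j$. It is non-empty, by Proposition \ref{prop:cusp} applied to the corresponding subword. We write $\tr c$ for the function $\eta\mapsto\tr\eta(c)$.

The map $\ell\mapsto2\cos(2\pi\ell)$ is a Galois covering $\C\setminus\frac12\Z\to\C\setminus\{\pm2\}$, with group
$$D=\{\ell\mapsto\pm\ell+m\mid m\in\Z\}.$$
A small loop around $-2$ has monodromy $\ell\mapsto-\ell+m$ with $m$ odd. We call these elements \emph{odd reflections}. They form one conjugacy class, and generate a subgroup $D'$ of index $2$ which does not contain $r_0:\ell\mapsto-\ell$.

A non-constant regular function $\varphi$ on a smooth irreducible variety $V$ has a monodromy homomorphism $\mu:\pi_1(V\setminus\varphi^{-1}\{\pm2\})\to D$. We say that $\varphi$ is \emph{full} if $\mu$ is onto. This property holds on $V$ if and only if it holds on some non-empty Zariski open subset, since removing a proper subvariety induces a surjection of fundamental groups.

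Suppose now that $V$ is a smooth irreducible variety of representations on which $\tr c$ omits the values $\pm2$, and let $C=\Z+\Z a$. Let $V[C]$ be the variety of pairs consisting of $\eta\in V$ and of a homomorphism $C\to\SL_2(\C)$ sending $c$ to $\eta(c)$.
\begin{itemize}
\item If $a$ is irrational, $V[C]\to V$ is a fiber bundle whose fiber is the centralizer of $\eta(c)$, a copy of $\C^*$.
\item If $C=\frac1q\Z$, it is the $q$-sheeted covering of $q$-th roots of $\eta(c)$. A solution of $2\cos(2\pi\ell)=\tr\eta(c)$ determines the root which acts by $e^{2\pi i\ell/q}$ on the $e^{2\pi i\ell}$-eigenline. So this covering is the one associated with $\mu$ and the subgroup $D_q=\{\ell\mapsto\pm\ell+qm\}$ of $D$.
\end{itemize}
In both cases $V[C]$ is smooth, and it is irreducible if $\tr c$ is full.

\begin{proposition}\label{prop:irreducible}
The variety $\cR_{i,j}$ is smooth and irreducible. The function $\tr c_{j+1}$ is full on it if $j<n$, and the function $\tr c_i$ is full on it if $i>0$.
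\end{proposition}
\begin{proof}
We argue by induction on $j-i$. If $i=j$, then $\cR_{i,j}=\cR^*$. Write the curve under consideration as in (\ref{eq:standard}), and send
$$x_1,y_g\mapsto\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad y_1,x_g\mapsto\begin{pmatrix}1&1\\z&1+z\end{pmatrix},$$
and the other generators to the identity. This representation is irreducible for $z\neq0$, and the curve has trace $2+z$ or $2-\frac94z$. So its trace function has a section over $\C\setminus\{\pm2\}$, and is full.

Let $i<j$, and let $V\subset\cR_{i+1,j}$ be the open set where $\tr c_{i+1}\neq\pm2$. By induction, $V[C_{i+1}]$ is smooth and irreducible. By (\ref{eq:amalgam}) it contains $\cR_{i,j}$ as a Zariski open subset, which proves the first assertion.

By symmetry, it remains to show that $\tr c_{j+1}$ is full on $V[C_{i+1}]$ when $j<n$. It is full on $V$ by induction. If $a_{i+1}$ is irrational we are done, since the fibers are connected. Assume that $C_{i+1}=\frac1q\Z$. Let $V'\subset V$ be the open set where $\tr c_{j+1}\neq\pm2$, and let $\Lambda\subset D\times D$ be the image of $\pi_1(V')$ under the monodromies of $\tr c_{i+1}$ and $\tr c_{j+1}$. Both projections of $\Lambda$ are onto, and we must show that the second projection of $\Lambda\cap(D_q\times D)$ is still onto.

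Apply Proposition \ref{prop:cusp} to the letters $i+1,\ldots,j$ and the curve $\gamma_{j+1}$, and restrict $\eta_z$ to $G_{i+1,j}$. As $z$ runs around a small circle, we get a loop in $V'$ along which $\tr c_{j+1}$ turns once around $-2$, while $\tr c_{i+1}$ stays close to a value different from $\pm2$. So $\Lambda$ contains $(1,r)$ for some odd reflection $r$. Conjugating by $\Lambda$, we get $1\times D'\subset\Lambda$. The same argument, applied to the letters $j+1,\ldots,i+2$ of the reversed word and the curve $\gamma_{i+1}$, gives $D'\times1\subset\Lambda$.

Now $\Lambda$ contains some element $(x,r_0)$, and after multiplying by $D'\times1$ we may take $x\in\{1,r_0\}\subset D_q$. Hence the second projection of $\Lambda\cap(D_q\times D)$ contains $D'$ and $r_0$, which generate $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}
\label{sec:words}
Fix a branch of $w$, defined on an open ball $\Omega\subset\cR^*$. For each $j$ it defines a holomorphic map
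$$\psi_j:\Omega\longrightarrow\Hom(G_{0,j},\SL_2(\C)),$$
given by $\sigma_l$ on the level $\pi_l$, and by $c_l^x\mapsto\exp(xL_l)$ on $C_l$. Replacing $\Omega$ by a smaller ball does not change the Zariski closure of the image.

\begin{lemma}\label{lem:dense}
After shrinking $\Omega$, the image of $\psi_j$ is a Zariski dense subset of $\cR_{0,j}$ for every $j$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Assume it for $j-1$, and let $V\subset\cR_{0,j-1}$ be the open set where $\tr c_j\neq\pm2$. By Proposition \ref{prop:irreducible} it is non-empty, so we may assume that $\psi_{j-1}(\Omega)\subset V$. Then $\psi_j$ takes values in the irreducible variety $V[C_j]$, of which $\cR_{0,j}$ is a non-empty open subset. It suffices to show that its image is dense there. If $a_j$ is rational, this follows from $\dim V[C_j]=\dim V$.

Assume that $a_j$ is irrational, so that $\dim V[C_j]=\dim V+1$, and that the image is not dense. Using $\psi_{j-1}$, view the function field $K$ of $V$ as a field of meromorphic functions on $\Omega$. Let $I$ be the set of $i<j$ such that $a_i$ is irrational. For $i\in I\cup\{j\}$, choose a holomorphic eigenvalue $\theta_i$ of $L_i$ and set
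$$\lambda_i=e^{\theta_i},\qquad\kappa_i=e^{a_i\theta_i}.$$
All the $\lambda_i$ are algebraic over $K$, and $\kappa_i\in K(\lambda_i)$ for $i\in I$. As the image of $\psi_j$ is not dense, $\kappa_j$ is algebraic over $K$ as well. Let $E$ be the finite extension of $K$ generated by these functions.

Let $z_1,\ldots,z_{6g-3}$ be rational functions on $\cR$ which are coordinates on $\Omega$, after shrinking it again. By induction on $l$, the entries of $\psi_l$ are algebraic over the field generated by the $z_m$ and the $\kappa_i$ with $i\in I$ and $i\leq l$, for $l<j$. Since $\dim V=6g-3+|I|$, the $z_m$ and the $\kappa_i$, $i\in I$, form a transcendence basis of $E$. Moreover each $\lambda_i$ is algebraic over the $z_m$ and the earlier $\kappa$'s. Hence, setting
$$\omega_i=\frac{d\kappa_i}{\kappa_i}-a_i\frac{d\lambda_i}{\lambda_i},$$
the $dz_m$ and the $\omega_i$, $i\in I$, form a basis of the K\"ahler differentials of $E$ over $\C$.

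The derivations $\partial_m=\partial/\partial z_m$ annihilate $\omega_i$ for all $i\in I\cup\{j\}$. In particular they are part of the dual basis, so they preserve $E$, and
$$\omega_j=\sum_{i\in I}e_i\omega_i\qquad\text{with }e_i\in E.$$
All the $\omega_i$ are closed, so $\sum de_i\wedge\omega_i=0$. Contracting with $\partial_m$ gives $\partial_me_i=0$, that is, $e_i\in\C$. Taking residues on a smooth projective model of $E$, we get an equality of divisors with complex coefficients
$$\dv\kappa_j-a_j\dv\lambda_j=\sum_{i\in I}e_i(\dv\kappa_i-a_i\dv\lambda_i).$$
Apply to the coefficients a $\Q$-linear map $\C\to\Q$ sending $1$ to $0$ and $a_j$ to $1$. This expresses $\dv\lambda_j$ as a rational combination of the $\dv\lambda_i$ and $\dv\kappa_i$, $i\in I$. Hence some power $\lambda_j^r$, $r\geq1$, is a constant times a monomial in these functions, and so
$$\lambda_j^r\in K(\lambda_i,\ i\in I).$$

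This is a relation between algebraic functions on $V$, namely the eigenvalues of $c_j$ and of the $c_i$. Proposition \ref{prop:cusp}, applied to the first $j-1$ letters and the curve $\gamma_j$, gives a loop in $V$ which exchanges the two eigenvalues of $c_j$ and fixes those of each $c_i$ with $i<j$. Analytic continuation along this loop yields $\lambda_j^r=\lambda_j^{-r}$. This is impossible, since $\tr c_j$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
By (\ref{eq:trivial}) and Lemma \ref{lem:dense}, for every $\eta\in\cR_{0,n}$ and every curve $\delta$, the trace of $\phi(\delta)$ on the level $\pi_n$ equals the trace of $\delta$ on the level $\pi_0$.

Suppose that $n\geq1$, and choose $\delta$ with $i(\phi(\delta),\gamma_n)>0$. The sequence $(\gamma_1,\ldots,\gamma_n,\phi(\delta))$ is then reduced. Proposition \ref{prop:cusp} provides $\eta_0\in\cR_{0,n}$ for which the first trace is $-2$ and the second is not, a contradiction.

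Thus $n=0$. Taking for $\eta$ lifts of Fuchsian representations, we see that $\delta$ and $\phi(\delta)$ have the same length in every hyperbolic metric. So $\phi$ acts trivially on Teichm\"uller space, and $\phi=1$ because $g\geq3$ (see \cite{FM}).
\end{proof}

\section{$h$-adic expansion of quantum representations and characters}
\label{sec:proofs}

\subsection{The $h$-adic expansion near the trivial character}
\label{sec:hadic}
Fix a handlebody $H$ with boundary $\Sigma$. Let $\cK$ be its skein module over $\Z$ at $A=-1$, so that
$$K_p(H)/hK_p(H)=\cK/p\cK.$$
Disjoint union makes $\cK$ a commutative ring. Since $H$ is a thickened planar surface, this ring is generated by curves on $\Sigma$, and finitely many suffice \cite{Bu99}. For any commutative ring $R$, a representation $\sigma:\pi_1(H)\to\SL_2(R)$ defines a ring homomorphism $\cK\to R$ sending a knot $\gamma$ to $-\tr\sigma(\gamma)$. For a field $F$ of characteristic zero, this identifies $\cK\otimes F$ with the ring of conjugation invariant regular functions on $\SL_2^g$ over $F$ \cite{Bu97,PS}. That ring is a normal domain of dimension $3g-3$.

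Let $\fm\subset\cK$ be the kernel of the homomorphism $\cK\to\Z$ defined by the trivial representation. It is generated by the elements $\gamma+2$, and each $\cK/\fm^k$ is a finitely generated abelian group.

We will use the following construction twice. Let $(p_\nu)$ be a sequence of primes tending to infinity. Fix a non-principal ultrafilter on the set of indices, and say that a property holds for \emph{almost all} $\nu$ if it holds on a member of the ultrafilter. The ultraproduct $F$ of the fields $\F_{p_\nu}$ is a field of characteristic zero. For a finitely generated abelian group $N$, the ultraproduct of the groups $N/p_\nu N$ is $N\otimes F$.

\begin{proposition}\label{prop:hadic}
For every $m\geq1$ there are integers $k$ and $p_0$ such that, for every prime $p\geq p_0$, every $f\in\Ker\rho_{p,k}$ and every curve $\delta$, we have
$$f(\delta)-\delta\in\fm^m+p\cK.$$
\end{proposition}
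\begin{proof}
Let $I_{p,k}\subset\cK$ be the set of elements whose class in $K_p(H)/hK_p(H)$ has a representative $x$ with $\Phi(x)\in h^k\cS_p(\Sigma)$. By Theorem \ref{thm:GM}(i) and (ii), it is an ideal containing $p$ and $\fm^k$, and it decreases with $k$. If $f\in\Ker\rho_{p,k}$, then $Z(f(\delta))\equiv Z(\delta)$ modulo $h^k$. Applying both operators to the image of the empty link, we get $f(\delta)-\delta\in I_{p,k}$. So it suffices to find $k$ and $p_0$ such that $I_{p,k}\subset\fm^m+p\cK$ for $p\geq p_0$.

We first bound the codimension of these ideals from below. Let $N$ be the image of $K_p(H)$ in $\cS_p(\Sigma)/h^k\cS_p(\Sigma)$, so that $\cK/I_{p,k}=N/hN$. As $N$ is finite, $N/hN$ has the same cardinality as the kernel of $h$ on $N$. By Theorem \ref{thm:GM}(iii), this kernel contains the independent vectors $h^{k-1}v(\alpha,\beta)$ with $e(\alpha,\beta)<k$. Lemma \ref{lem:count} gives
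\begin{equation}\label{eq:growth}
\dim_{\F_p}\cK/I_{p,2gr}\geq r^{3g-3}\qquad\text{for }p\geq6r+2.
\end{equation}

Suppose that no $k$ and $p_0$ have the required property. Then for each $\nu$ there are a prime $p_\nu\geq\nu$ and an element $x_\nu\in I_{p_\nu,\nu}$ which is not in $\fm^m+p_\nu\cK$. The sequence $(x_\nu)$ defines a non-zero element $x$ of
$$\widehat\cK=\varprojlim_k\ (\cK/\fm^k)\otimes F.$$
This ring is the completion of the finitely generated normal $F$-algebra $\cK\otimes F$ at a maximal ideal. It is therefore a normal local domain \cite[\S32]{Ma}, of dimension $3g-3$. Consequently $\widehat\cK/(x)$ has dimension at most $3g-4$, and its Hilbert-Samuel function satisfies
$$\dim_F\widehat\cK/(x,\fm^k)=O(k^{3g-4}).$$
But for fixed $k$, the left-hand side equals $\dim\cK/(p_\nu,x_\nu,\fm^k)$ for almost all $\nu$, and the ideal $(p_\nu,x_\nu,\fm^k)$ is contained in $I_{p_\nu,k}$ when $\nu\geq k$. Taking $k=2gr$ with $r$ large, we contradict (\ref{eq:growth}).
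\end{proof}

Proposition \ref{prop:hadic} only concerns representations of $\pi$ which extend to a handlebody. These suffice, because the handlebody is arbitrary.

\begin{lemma}\label{lem:handlebodies}
Let $\mathcal{Z}$ be an analytic subset of a neighborhood of the trivial representation in $\cR$. Assume that for every handlebody $H$ with boundary $\Sigma$, the set $\mathcal{Z}$ contains a neighborhood of the trivial representation in $\Hom(\pi_1(H),\SL_2(\C))$. Then $\mathcal{Z}$ contains a non-empty open subset of $\cR^*$.
\end{lemma}
\begin{proof}
View $\cR$ inside $\SL_2(\C)^{2g}$, whose tangent space at the trivial representation is $H^1(\Sigma,\C)\otimes\mathfrak{sl}_2(\C)\simeq H^1(\Sigma,\C)^3$. The tangent cone of $\mathcal{Z}$ is an algebraic subset of this space, with the same dimension as the germ of $\mathcal{Z}$. It contains $L^3$ for each Lagrangian subspace $L=H^1(H,\C)$. These subspaces form an orbit of $\mathrm{Sp}_{2g}(\Z)$, which is Zariski dense in the Lagrangian Grassmannian. So the cone contains $L^3$ for all complex Lagrangians $L$, that is, it contains all triples of pairwise orthogonal classes. These triples are defined by three equations in $\C^{6g}$. Hence $\dim\mathcal{Z}\geq6g-3=\dim\cR$, and the lemma follows since $\cR\setminus\cR^*$ has smaller dimension.
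\end{proof}

\subsection{Analysis of $\Ker\rho_{p,k}$ in bounded twist length}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $T_p\subset\Ker\rho_p\subset\Ker\rho_{p,k}$. If the theorem fails for some $n$, then for every $\nu$ there are a prime $p_\nu\geq\nu$ and an element
$$f_\nu\in\Ker\rho_{p_\nu,\nu}\setminus T_{p_\nu}\qquad\text{with }|f_\nu|\leq n.$$
Let $F$ be the ultraproduct of the fields $\F_{p_\nu}$.

\underline{Step 1: a reduced word.} Consider the ways of writing, for almost all $\nu$,
\begin{equation}\label{eq:expression}
f_\nu\equiv t_{\gamma_1}^{a_{1,\nu}}\cdots t_{\gamma_r}^{a_{r,\nu}}\,\phi\pmod{T_{p_\nu}},
\end{equation}
where the $a_{i,\nu}$ are integers, and where $r$, the curves $\gamma_i$ and the mapping class $\phi$ do not depend on $\nu$. The curves are not required to lie in $\mathcal{C}$. Such expressions exist because $\mathcal{C}$ is finite. Choose one with $r$ minimal, and let $a_i\in F$ be the class of the sequence $(a_{i,\nu})$.

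No $a_i$ is an integer. Indeed, if $a_i=m\in\Z$, then $a_{i,\nu}\equiv m$ modulo $p_\nu$ for almost all $\nu$, and we can replace the $i$-th factor by $t_{\gamma_i}^m$. We can then move it to the right and absorb it in $\phi$, at the cost of replacing each later curve $\gamma_j$ by $t_{\gamma_i}^m(\gamma_j)$. This would decrease $r$. The sequence $(\gamma_1,\ldots,\gamma_r)$ is reduced, for otherwise two factors could be brought together and merged.

The field $\Q(a_1,\ldots,a_r)$ is finitely generated, so we may embed it in $\C$. We obtain a reduced word $w=t_{\gamma_1}^{a_1}\cdots t_{\gamma_r}^{a_r}$. If it is empty then $\phi\neq1$, since $f_\nu\notin T_{p_\nu}$. Multiplying $f_\nu$ by an element of $T_{p_\nu}$, we may assume that (\ref{eq:expression}) is an equality.

\underline{Step 2: the branch at the trivial representation.} On a neighborhood of the trivial representation in $\cR$, define $\sigma_0,\ldots,\sigma_r$ by the formulas of Definition \ref{def:branch}, taking for $L_j$ the logarithm close to $0$. Let $\mathcal{Z}$ be the analytic subset on which (\ref{eq:trivial}) holds. We claim that it satisfies the hypothesis of Lemma \ref{lem:handlebodies}.

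Let $H$ be a handlebody with boundary $\Sigma$. We take local coordinates $u=(u_i,u_i',u_i'')_{1\leq i\leq g}$ on $\Hom(\pi_1(H),\SL_2(\C))$ by sending the $i$-th free generator to
$$\begin{pmatrix}1+u_i&u_i'\\u_i''&(1+u_i'u_i'')/(1+u_i)\end{pmatrix}.$$
The Taylor expansion of $\sigma_0$ is then a representation of $\pi_1(H)$ in $\SL_2(\Z[[u]])$, and the associated homomorphism $\cK\to\Z[[u]]$ sends $\fm$ into the ideal $(u)$. Replace the exponents $a_j$ by indeterminates $x=(x_1,\ldots,x_r)$, using the formula
$$M^{x_j}=\sum_{l\geq0}\binom{x_j}{l}(M-1)^l\qquad\text{for }M\equiv1\bmod(u).$$
For each curve $\delta$ we obtain a series
$$\Delta(x,u)=\tr\sigma_r(\phi(\delta))-\tr\sigma_0(\delta)\in\Q[x][[u]].$$
Let $Q\in\Q[x]$ be the coefficient of a monomial in $u$, and let $m$ be larger than the degree of that monomial. By (\ref{eq:integer}), the value of $\Delta$ at $x=(a_{1,\nu},\ldots,a_{r,\nu})$ is $\tr\sigma_0(f_\nu(\delta))-\tr\sigma_0(\delta)$. By Proposition \ref{prop:hadic}, this lies in $(u)^m+p_\nu\Z[[u]]$ for almost all $\nu$. Hence $Q(a_{1,\nu},\ldots,a_{r,\nu})\in p_\nu\Z$ for almost all $\nu$. Clearing the denominators of $Q$, we conclude that $Q(a_1,\ldots,a_r)=0$ in $F$, and therefore in $\C$.

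So $\Delta(a_1,\ldots,a_r,u)=0$ for every $\delta$. This series is the Taylor expansion of the difference of the two sides of (\ref{eq:trivial}) on $\Hom(\pi_1(H),\SL_2(\C))$, which proves the claim.

By Lemma \ref{lem:handlebodies}, the identity (\ref{eq:trivial}) holds on a non-empty open subset of $\cR^*$. In other words, a branch of $w\phi$ acts trivially on characters. This contradicts Theorem \ref{thm:words}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Twist length is subadditive. Since $\mathcal{C}$ contains a curve of each topological type, the powers of any given Dehn twist have bounded twist length.

Let $P_1,\ldots,P_s$ represent the $\Mod(\Sigma)$-orbits of vertices of the pants graph. For an integer $R\geq1$, let $E_R$ be the set of $f$ such that $d(P_i,f(P_j))\leq R$ for some $i,j$. The group of multitwists along $P_i$ has finite index in the stabilizer of $P_i$, and has finitely many orbits on the neighbors of $P_i$. So each element of $E_1$ is the product of a multitwist along some $P_i$, of an element of a fixed finite set, and of a multitwist along some $P_j$. Thus twist length is bounded on $E_1$. Following a path edge by edge, we see that each element of $E_R$ is a product of at most $R$ elements of $E_1$. So twist length is bounded on $E_R$.

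In case (i), $f$ is conjugate to an element of $E_R$ with $R=\lceil V\rceil$. As $\Ker\rho_p$ and $T_p$ are normal, Theorem \ref{thm:main} applies. Case (ii) reduces to case (i), because the pants graph is quasi-isometric to Teichm\"uller space with the Weil-Petersson metric, in a coarsely equivariant way \cite[Theorem 1.1]{Br1}. Case (iii) reduces to case (ii), because the Weil-Petersson translation distance of a pseudo-Anosov element is at most a constant times the volume of its mapping torus \cite[Theorem 1.1]{Br2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AMU}]
We have $J_2(\Sigma)\subset\Ker\rho_{p,1}$ \cite{GM07}, and therefore $f\in\Ker\rho_{p,2}$. So conjugation by $\rho_p(f)$ is an automorphism $U$ of the free module $\mathrm{End}(\cS_p(\Sigma))$ which is congruent to the identity modulo $h^2$. If $f\notin T_p$, then $U\neq1$ by Theorem \ref{thm:main}. Write $U=1+h^sN$ with $s\geq2$ and $N\not\equiv0$ modulo $h$. Recall that $p$ is a unit times $h^{p-1}$. For a prime $q\neq p$, the binomial formula gives
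$$U^q\equiv1+qh^sN\pmod{h^{s+1}}\qquad\text{and}\qquad U^p\equiv1+ph^sN\pmod{h^{s+p}}.$$
So raising $U$ to a prime power gives again a non-trivial automorphism congruent to the identity modulo $h^2$. Hence $U$ has infinite order.
\end{proof}

\section{Further comments}

Theorem \ref{thm:main} turns Question \ref{q:main} into a boundedness problem. Indeed, $T_p$ is normally generated by elements of twist length $1$. So $\Ker\rho_p=T_p$ for all large primes $p$ if and only if there is an $n$ such that, for all large primes $p$, the group $\Ker\rho_p$ is normally generated by elements of twist length at most $n$. We do not know whether such an $n$ exists.

As another remark, Theorem \ref{thm:words} becomes false if one allows $\exp L_j=-\sigma_{j-1}(c_j)$ in Definition \ref{def:branch}. Let $\gamma$ bound a one-holed torus. In any hyperbolic metric, this torus has an isometric involution which rotates its boundary by a half turn. So the Fenchel-Nielsen twist by half the length of $\gamma$ agrees with a mapping class on Teichm\"uller space. There is no conflict with the theorem: lifts of Fuchsian representations satisfy $\tr\sigma(c)<-2$, and the Fenchel-Nielsen twist uses a logarithm of $-\sigma(c)$, whereas the limit of $t_\gamma^{(p+1)/2}$ uses a logarithm of $\sigma(c)$. This is why the sign in Proposition \ref{prop:cusp} cannot be dispensed with.

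\end{document}
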